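\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array,booktabs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand\Ga{\Gamma}
\newcommand\mz{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\K{\mathsf{K}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\AGL{\mathrm{AGL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\Sym{\mathrm{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal half-arc-transitive subgroups]{On maximal half-arc-transitive subgroups of tetravalent arc-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 MR Subject Classification 05C25, 05E18, 20B25.}

\begin{abstract}
Li, Xia and Zhou described the connected tetravalent graphs with an arc-transitive group of automorphisms that has a half-arc-transitive maximal subgroup. Their proof runs a computer search through the list of $2$-transitive amalgams of index $(4,2)$. We prove their theorem, including the existence of examples in every case, with neither that list nor a computer.
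\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite, simple and connected. An \emph{$s$-arc} of a graph $\Ga$ is a walk of length $s$ that never immediately retraces an edge, and an \emph{arc} is a $1$-arc. We write $V(\Ga)$ for the vertex set and $\Ga(u)$ for the set of neighbors of a vertex $u$.

Let $G\leq\Aut(\Ga)$. The graph is \emph{$(G,t)$-arc-transitive} if its $t$-arcs form one $G$-orbit, and \emph{$(G,t)$-transitive} if moreover its $(t+1)$-arcs do not. It is \emph{$G$-half-arc-transitive}, or \emph{$G$-HAT}, if $G$ has one orbit on vertices, one on edges and two on arcs. Such actions go back to Tutte~\cite{Tutte1966}, and the structure theory in valency four is founded on the alternating cycles of Maru\v si\v c~\cite{Marusic1998}.

To decide whether the full automorphism group of a $G$-HAT graph is arc-transitive, one needs to know how a half-arc-transitive group can lie inside an arc-transitive one. The same issue arises in a question of Ramos Rivera and \v Sparl~\cite[Question~5.8]{RS2019}. Following Li, Xia and Zhou~\cite{LXZ}, call $(M,H)$ a \emph{maximal $(\frac12,t)$-pair} of $\Ga$ if $M$ is a maximal subgroup of $H\leq\Aut(\Ga)$ and $\Ga$ is both $M$-HAT and $(H,t)$-transitive.

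For $K\trianglelefteq H$, the \emph{normal quotient} $\Ga_K$ has the $K$-orbits as vertices, two of them being adjacent when an edge of $\Ga$ joins them. We call $\Ga$ a \emph{cover} of $\Ga_K$ when the two valencies agree. The following is the main theorem of~\cite{LXZ}.

\begin{theorem}[Li, Xia and Zhou]\label{Thm}
Suppose that $(M,H)$ is a maximal $(\frac12,t)$-pair of a tetravalent graph $\Ga$, where $t\geq1$. Let $u$ be a vertex, and let $K$ be the largest normal subgroup of $H$ contained in $M$. Then we are in one of the following cases.
\begin{enumerate}[\rm(a)]
\item $t=3$, $H/K\cong A_{72}$, $M/K\cong A_{71}$, $H_u\cong S_4\times S_3$, $M_u\cong\mz_2$, and $\Ga$ covers $\Ga_K$.
\item $t=2$, $H/K\cong S_5$, $M/K\cong\AGL_1(5)$, $H_u\cong A_4$, $M_u\cong\mz_2$, and $\Ga$ covers $\Ga_K\cong\K_{5,5}-5\K_2$.
\item $t=1$, and either $M\trianglelefteq H$, or $M_u^{\Ga(u)}\cong\mz_2$ is a non-normal subgroup of $H_u^{\Ga(u)}\cong D_8$. Under the second alternative $K$ acts semiregularly on $V(\Ga)$, the number $r=|V(\Ga_K)|$ is not a power of $2$, and either
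\begin{enumerate}[\rm(c1)]
\item $\Ga$ covers $\Ga_K$, the action of $H$ on $V(\Ga_K)$ has kernel $K$, and $\Ga_K$ has $(M/K,H/K)$ as a maximal $(\frac12,1)$-pair; or
\item $\Ga_K\cong C_r$, the action of $M$ on $V(\Ga_K)$ has kernel $K$, and $M/K\cong D_{2r}$.
\end{enumerate}
\end{enumerate}
Every one of these cases occurs.
\end{theorem}

The difficulty lies in the case $t\geq2$. In~\cite{LXZ} it is settled by a \textsc{Magma} search over the nine amalgams classified by Poto\v cnik~\cite{Potocnik2009}, and \textsc{Magma} is used again in the examples for (a), (c1) and (c2). We replace the search by two observations.

First, if $|M_u|>2$, then the stabilizer of the set of alternating cycles lies strictly between $M$ and $H$. Hence $|M_u|=2$. Second, primitivity of $H$ on the cosets of $M$ forces an edge stabilizer to be generated by two specific elements. Either one of them is trivial and the action has degree $6$, or the action has degree $72$. To recognize $A_{72}$ we follow one permutation for $51$ steps in all, printed in Table~\ref{tab}, and apply a theorem of Jordan and Manning. The classification of finite simple groups is not involved.

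The use of the action on the cosets of $M$, the outline for $t=1$, and Example~\ref{ex:b} come from~\cite{LXZ}. Other borrowed ideas are credited where they appear. The two corollaries in~\cite{LXZ} concern further properties of its particular examples, and we do not treat them.

Section~\ref{sec:char} shows that the list in Theorem~\ref{Thm} is complete, Section~\ref{sec:ex} gives the examples, and Section~\ref{sec:sum} puts these together.

\section{Preliminaries}

Groups act on the right. We write $C_r$ for the $r$-cycle and $D_{2r}$ for the dihedral group of order $2r$. As usual, $O_p(G)$ is the largest normal $p$-subgroup of $G$, and $O^p(G)$ is the smallest normal subgroup of $p$-power index.

Let $\Ga$ be a tetravalent graph, let $H\leq\Aut(\Ga)$ be arc-transitive, and let $\{u,v\}$ be an edge. The stabilizers of the arc $(u,v)$ and of the edge are $H_{uv}$ and $H_{\{u,v\}}$. The group induced by $H_u$ on $\Ga(u)$ is $H_u^{\Ga(u)}$, and $Q_u$ denotes the kernel of this action. Connectedness has the following standard consequences. The group $H_u$ is a solvable $\{2,3\}$-group, and it is a $2$-group if $H_u^{\Ga(u)}$ is. Also $H=\langle H_u,H_{\{u,v\}}\rangle$, so
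\begin{equation}\label{eq:faithful}
\text{no nontrivial subgroup of $H_u$ is normalized by both $H_u$ and $H_{\{u,v\}}$.}
\end{equation}
The graph is $(H,2)$-arc-transitive exactly when $H_u^{\Ga(u)}$ is $A_4$ or $S_4$. In that case $H_{uv}$ is maximal in $H_u$, and a normal subgroup of $H_u$ not contained in $Q_u$ induces on $\Ga(u)$ a group containing the regular Klein four-group.

If $\Ga$ is $M$-HAT, then either $M$-orbit on arcs orients the edges, and the orbits of $M_u$ on $\Ga(u)$ are the two out-neighbors and the two in-neighbors of $u$.

\begin{lemma}\label{lem:hat}
Let $\{u,v\}$ be an edge of a tetravalent $M$-HAT graph $\Ga$. If $M_{uv}$ fixes $\Ga(u)$ pointwise, then $M_{uv}=1$ and $|M_u|=2$.
\end{lemma}

\begin{proof}
The four edges at $u$ have stabilizers of index $2$ in $M_u$, so they all have stabilizer $M_{uv}$. By vertex-transitivity, any two edges with a common vertex have the same stabilizer. Hence $M_{uv}$ fixes every edge.
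\end{proof}

\begin{lemma}\label{lem:quot}
Let $\Ga$ be a tetravalent $H$-arc-transitive graph, and let $K\trianglelefteq H$ have at least three orbits on $V(\Ga)$. These orbits cut $\Ga(u)$ into an $H_u$-invariant partition with two or four classes. With two classes, $\Ga_K$ is a cycle. With four, $\Ga$ covers $\Ga_K$ and the action of $H$ on $V(\Ga_K)$ has kernel $K$.
\end{lemma}

\begin{proof}
No edge lies inside a $K$-orbit, as otherwise all would. So the number of classes, which divides $4$, is the valency of $\Ga_K$, and this is at least $2$. If it is $4$, an element of the kernel that fixes a vertex also fixes its neighbors. The kernel is then semiregular with the same orbits as $K$, and so equals $K$.
\end{proof}

The next proof is an argument of Tutte~\cite{Tutte1947}, transferred to valency four.

\begin{lemma}\label{lem:tutte}
If a tetravalent graph is $(H,t)$-transitive with $t\geq1$, then the pointwise stabilizer in $H$ of any cycle is a $2$-group.
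\end{lemma}

\begin{proof}
Suppose that an element $h$ of order $3$ fixes a cycle pointwise, and hence fixes a $t$-arc. The stabilizer of a $t$-arc is intransitive on its three extensions at either end. So whenever $h$ fixes a $t$-arc, it fixes the $t$-arcs obtained by shifting one step forwards or backwards. The set of last vertices of $t$-arcs fixed by $h$ is therefore closed under adjacency, and $h=1$, a contradiction.
\end{proof}

We need one fact about $2$-arc-transitive groups. It can be read off from the known vertex stabilizers (see~\cite{Potocnik2009}), but we prove it directly. Step~1 is a case of the Thompson--Wielandt theorem (see~\cite{Gardiner1973}), and Step~2 uses the critical pairs of the amalgam method~\cite{Goldschmidt1980}.

\begin{lemma}\label{lem:local}
Let $\{u,v\}$ be an edge of a tetravalent $(H,2)$-arc-transitive graph $\Ga$. Suppose that some involution $x\in H_u$ fixes no neighbor of $u$. Then $Q_u\cap Q_v=1$, the group $Q_u$ is isomorphic to $1$, $\mz_3$ or $S_3$, and $V_u:=O_2(H_u)$ is a Klein four-group that is regular on $\Ga(u)$ and centralizes $Q_u$.
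\end{lemma}

\begin{proof}
Put $B=H_{uv}$ and $E=Q_u\cap Q_v$, and put $F_w=O_3(Q_w)$ for each vertex $w$. The transitive actions of $B$ on $\Ga(u)\setminus\{v\}$ and $\Ga(v)\setminus\{u\}$ embed $B/E$ in $S_3\times S_3$. Suppose that $E\neq1$.

\emph{Step 1: $E$ is a $3$-group.} If $O_p(Q_u)\leq Q_v$, then $O_p(Q_u)$ is normal in $Q_v$, so it equals $O_p(Q_v)$ and is trivial by~\eqref{eq:faithful}. This applies for $p=2$, since a normal $2$-subgroup of $B$ acts trivially on $\Ga(v)$. As $Q_u$ is solvable and nontrivial, we get $F_u\neq1$, and hence $F_u\nleq Q_v$.

Take $w\in\Ga(u)\setminus\{v\}$. Then likewise $F_w\nleq Q_u$, so $F_w$ moves $v$ and $\langle B,F_w\rangle=H_u$. The groups $F_w$ and $Q_u$ normalize each other, whence $[F_w,Q_u]\leq F_w\cap Q_u\leq F_u$. Thus $F_w$ normalizes $EF_u$, and with it $O^3(EF_u)=O^3(E)$. Now~\eqref{eq:faithful} gives $O^3(E)=1$.

It follows that $|Q_u:F_u|\leq2$ and that $B$ has a normal Sylow $3$-subgroup $T$. Let $A_w$ and $U$ consist of the elements of order dividing $3$ in the centers of $F_w$ and $T$, respectively. These groups are nontrivial.

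\emph{Step 2: $C_{H_u}(A_u)$ is transitive on $\Ga(u)$.} Choose a vertex $w$ nearest to $u$ with $A_w\nleq Q_u$. By minimality and vertex-transitivity, $A_w$ fixes $u$ and $A_u$ fixes $w$. An element $y\in A_w\setminus Q_u$ induces a $3$-cycle on $\Ga(u)$. It centralizes $A_u\cap Q_w\leq F_w$, which has index at most $3$ in $A_u$.

Let $W\leq H_u/F_u$ be the preimage of the regular Klein four-group on $\Ga(u)$. Its subgroup $Q_u/F_u$ is central of order at most $2$. Each of the other three cosets of this subgroup contains an involution, the image of $x$, $x^y$ or $x^{y^2}$. So $W$ is an elementary abelian $2$-group, and the $\F_3$-space $A_u$ is the direct sum of the common eigenspaces of $W$. If $y$ permuted three of these cyclically, its fixed space would have codimension at least $2$. Hence $y$ preserves each eigenspace, and $[x,y]$ centralizes $A_u$. Since $[x,y]\notin Q_u$, the normal subgroup $C_{H_u}(A_u)$ is transitive on $\Ga(u)$.

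\emph{Step 3: a contradiction.} Both $U$ and $E$ are normal in $H_{\{u,v\}}$. If $U\leq Q_u$, then $U\leq A_u$, so $U$ is normalized by $BC_{H_u}(A_u)=H_u$. If $U\nleq Q_u$, then the normal subgroup $C_{H_u}(F_u)\geq U$ is transitive on $\Ga(u)$, so $E\leq F_u$ is normalized by $BC_{H_u}(F_u)=H_u$. Either conclusion contradicts~\eqref{eq:faithful}.

Thus $E=1$, and $Q_u$ is a normal subgroup of a transitive group of degree $3$. Moreover $[Q_u,Q_v]=1$, so $C=C_{H_u}(Q_u)$ is not contained in $Q_u$. As $C\cap Q_u$ is central in $C$ of order $1$ or $3$, the preimage in $C$ of the regular Klein four-group has a unique Sylow $2$-subgroup. This subgroup is normal in $H_u$ and regular on $\Ga(u)$. It equals $O_2(H_u)$ because $O_2(Q_u)=1$.
\end{proof}

Finally, we quote a classical result of Jordan and Manning~\cite{Manning1909}.

\begin{lemma}[{see \cite[Theorem~13.10]{Wielandt1964}}]\label{lem:jordan}
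Suppose that a primitive group of degree $n$ contains an element of prime order $p\geq7$ with at most five cycles of length $p$ and at least seven fixed points. Then the group contains $A_n$.
\end{lemma}

\section{The structure of maximal \texorpdfstring{$(\frac12,t)$}{(1/2,t)}-pairs}\label{sec:char}

We begin with $t\geq2$. The cycles in the first proof are the alternating cycles of~\cite{Marusic1998}.

\begin{lemma}\label{lem:two}
If $(M,H)$ is a maximal $(\frac12,t)$-pair of a tetravalent graph $\Ga$ with $t\geq2$, then $|M_u|=2$.
\end{lemma}

\begin{proof}
Suppose not. Let $\{u,v\}$ be any edge, and let $\{v,v'\}$ be the $M_u$-orbit of $v$. Then $M_{uv}=M_{uv'}$, and by Lemma~\ref{lem:hat} this group fixes no other neighbor of $u$. Repeating this along successive edges, we see that the component containing $u$ of the subgraph fixed by $M_{uv}$ is a cycle $C(uv)$, all of whose edges have the same stabilizer in $M$. These cycles form an $M$-invariant partition $\mathcal C$ of the edge set.

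A $2$-group that fixes an arc fixes one of its three extensions. Following the cycle edge by edge, we obtain:
\begin{itemize}
\item[$(*)$] if $T$ is a $2$-group with $M_{uv}\leq T\leq H_{uv}$, then $C(uv)$ is the component containing $u$ of the subgraph fixed by $T$.
\end{itemize}

We claim that if $h\in H$ maps one cycle $C\in\mathcal C$ to a member of $\mathcal C$, then $h$ preserves $\mathcal C$. Let $u$ lie on $C$, let $\{u,w\}$ be an edge not in $C$, and let $T(C,u,w)$ be the stabilizer of $C$ in $H_{uw}$. This group contains $M_{uw}$. It has a subgroup of index at most $2$ fixing $C$ pointwise, so it is a $2$-group by Lemma~\ref{lem:tutte}. Applying $(*)$ to $T(C,u,w)$ and to $T(C,u,w)^h=T(C^h,u^h,w^h)$ gives $C(uw)^h=C(u^hw^h)$. Thus $h$ maps every member of $\mathcal C$ meeting $C$ into $\mathcal C$, and the claim follows by connectedness.

Now let $P$ be a Sylow $2$-subgroup of $H_u$ containing $M_u$. It is transitive on $\Ga(u)$, so some $h\in P$ maps an out-neighbor $v$ of $u$ to an in-neighbor $w$. Applying $(*)$ to $P_v$ and to $P_v^h=P_w$ gives $C(uv)^h=C(uw)$. So the stabilizer $J$ of $\mathcal C$ in $H$ contains $M$ and the element $h\notin M$. But $J\neq H$, since $J_u$ preserves a pairing of $\Ga(u)$ while $H_u$ is $2$-transitive on $\Ga(u)$. This contradicts the maximality of $M$.
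\end{proof}

The next lemma will both identify $H/K$ in case~(a) and supply an example.

\begin{lemma}\label{lem:72}
Let $R\cong S_3\wr S_2$ be the group of permutations of $\mz_6$ preserving the partition into even and odd residues. Let $a=(0\,1\,2\,3\,4\,5)$, and let $k$ be one of $(3\,5)$, $(1\,5)$, $(1\,3)$. Suppose that $R$ acts regularly on a set $\Omega$, and that $z_0,\dots,z_5\in\Sym(\Omega)$ are involutions such that
\[
z_0z_2=z_4,\qquad z_i^g=z_{i^g}\quad(i\in\mz_6,\ g\in R),
\]
and such that $z_0k$ and $z_2a$ fix a common point $\omega$. Put $G=\langle R,z_0\rangle$.
\begin{enumerate}[\rm(a)]
\item If $G$ is primitive, then $G=A_{72}$.
\item If $k=(1\,3)$, then $G$ is primitive.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $(f_0,\dots,f_5)=(k,\,k^a,\,a,\,a^{-1},\,ka,\,a^{-1}k)$. Each $z_if_i$ fixes $\omega$, because
\[
z_1f_1=(z_0k)^{z_2a},\quad z_3f_3=(z_2a)^{-1},\quad z_4f_4=(z_0k)(z_2a),\quad z_5f_5=(z_4f_4)^{-1}.
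\]
Name the point $\omega^{g^{-1}}$, for $g\in R$, by the word $c_0c_1c_2c_3$ with $c_i=i^g$. This word determines $g$. Since
\[
\omega^{g^{-1}z_0}=\omega^{z_{c_0}g^{-1}}=\omega^{(gf_{c_0})^{-1}},
\]
the involution $z_0$ applies $f_{c_0}$ to every letter. The elements $\sigma=(3\,2\,1\,0)(4\,5)$ and $\tau=(1\,3)$ of $R$ merely rearrange the letters. For $\delta=\sigma z_0$ and $\xi=\tau z_0$ we get
\[
\delta\colon c_0c_1c_2c_3\mapsto(c_1c_2c_3c_0)^{f_{c_1}},\qquad
\xi\colon c_0c_1c_2c_3\mapsto(c_0c_3c_2c_1)^{f_{c_0}}.
\]
Table~\ref{tab} lists some consecutive images under $\delta$. To check a step, move the first letter to the end, and apply to all letters the $f_i$ named by the new first letter. Here $f_0=k$, $f_2$ adds $1$, $f_3$ subtracts $1$, and $f_5=f_4^{-1}$.

\begin{table}[ht]
\centering\small
\caption{Four runs $w,w^\delta,\dots,w^{\delta^m}$}\label{tab}
\begin{tabular}{cccc>{\raggedright\arraybackslash}p{6.2cm}}
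\toprule
$k$ & $f_1$ & $f_4$ & $m$ & words\\
\midrule
$(3\,5)$ & $(0\,4)$ & $(0\,1\,2\,3)(4\,5)$ & $11$ & 0523 4123 1230 3412 5230 3410 5210 3210 3214 3254 3054 0345\\[2pt]
 & & & $8$ & 0325 2145 1052 0321 2105 1452 5432 5034 0543\\[2pt]
$(1\,5)$ & $(0\,2)$ & $(0\,1)(2\,3\,4\,5)$ & $13$ & 0521 4501 4103 1234 3452 5234 3450 5214 3250 3014 0543 4321 2103 1230\\[2pt]
$(1\,3)$ & $(2\,4)$ & $(0\,1\,4\,5)(2\,3)$ & $19$ & 0143 1230 3412 5432 5230 3410 5412 5430 5210 3210 3214 3254 3054 0541 4105 1052 0523 4325 2143 1234\\
\bottomrule
\end{tabular}
\end{table}

The first and last words of each run satisfy $f_{c_0}=(c_1\,c_3)$, so $\xi$ fixes them. Also $\xi$ inverts $\delta$, because $\tau$ inverts $\sigma$ and commutes with $z_0$. Hence $w^{\delta^m}=w^{\delta^m\xi}=w^{\delta^{-m}}$. As the words in a run are distinct, the $\delta$-cycle through $w$ has length exactly $2m$.

(a) Some power of $\delta$ has order $11$, $13$ or $19$, according to $k$. This power fixes at least seven points: in the first case because $\delta$ has a $16$-cycle, and in the others because $72\equiv7\pmod{13}$ and $72\equiv15\pmod{19}$. So it has at most five nontrivial cycles, and $G\geq A_{72}$ by Lemma~\ref{lem:jordan}. On the other hand, $z_0$ and the nontrivial elements of $R$ are semiregular of order $2$, $3$, $4$ or $6$. Each has an even number of cycles of equal length, and so is even.

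(b) Suppose that $G$ preserves a system of $72/d$ blocks of size $d$, where $2\leq d\leq36$. The stabilizer in $R$ of a block has order $d$. The $38$-cycle of $\delta$ meets $38/e$ blocks in $e$ points each, for some divisor $e$ of $38$, and $e\neq1$ as there are at most $36$ blocks.

If $e=2$, then $d\leq3$, and the opposite points $0143=\omega^{(2\,4)}$ and $1234=\omega^{a^{-1}}$ of the cycle share a block. This block is stabilized by $(2\,4)a^{-1}$, which has order $4$, a contradiction.

So $e\geq19$, and there are at most three blocks. The four-group $\langle z_0,z_2\rangle$ cannot act faithfully on them. Its involutions are conjugate in $G$, so it acts trivially. Then $k$ and $a$ stabilize the block containing $\omega$, since $z_0k$ and $z_2a$ do. As $\langle k,a\rangle=R$, we get $d=72$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:high}
If $t\geq2$ in Theorem~\ref{Thm}, then case~{\rm(a)} or case~{\rm(b)} holds.
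\end{lemma}

\begin{proof}
By Lemma~\ref{lem:two}, $M_u=\langle x\rangle$ for an involution $x$ fixing no neighbor of $u$. So Lemma~\ref{lem:local} applies. Take $v\in\Ga(u)$ and put $B=H_{uv}$ and $R=H_{\{u,v\}}$. Then $H_u=V_u\rtimes B$.

The group $H$ acts primitively, with kernel $K$, on the set $\Omega$ of right cosets of $M$. Let $\omega$ be the coset $M$. As $M$ is transitive on vertices and regular on edges, $H_u$ is transitive on $\Omega$ and $R$ is regular on $\Omega$. In particular, $B$ has two orbits on $\Omega$. Since $\langle x\rangle$ is not normal in $H_u$, we have $K_u=1$, so $H_u$ is faithful on $\Omega$.

Write $x=zk$ with $1\neq z\in V_u$ and $k\in Q_u$, so that $k^2=1$. Take $y\in V_u\setminus\langle z\rangle$. Then $\omega^z=\omega^k$ and $\omega^{zy}=\omega^{yk}$, whence $\Omega=\omega^B\cup\omega^{yB}$. Thus $\omega^y\notin\omega^B$, and there is an element $a\in R\setminus B$ with $\omega^{ya}=\omega$. For $b\in B$, the $V_u$-orbit of $\omega^b$ is
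\begin{equation}\label{eq:orbit}
\omega^{V_ub}=\{\omega^b,\ \omega^{kb},\ \omega^{a^{-1}b},\ \omega^{a^{-1}kb}\}.
\end{equation}
Let $D=\langle k,a\rangle$. The set $\omega^D$ is the union of the orbits~\eqref{eq:orbit} with $b\in D\cap B$, so it is invariant under $V_u$ and under $V_v=V_u^a$. Now $\langle V_u,V_v\rangle$ is normalized by $H_u=V_uB$ and by $R$. It is therefore normal in $H$, and by primitivity it is transitive on $\Omega$. Hence $\omega^D=\Omega$, that is,
\begin{equation}\label{eq:gen}
R=\langle k,a\rangle.
\end{equation}
Note also that $H=\langle V_u,R\rangle=\langle z,R\rangle$.

\emph{Case 1: $k=1$.} By~\eqref{eq:gen}, $R$ and $B$ are cyclic. Since $B$ embeds in $S_3\times S_3$ with transitive projections, $B\cong\mz_3$. So $H_u\cong A_4$, $t=2$ and $|\Omega|=6$.

Label $\omega,\omega^a,\dots,\omega^{a^5}$ by the points $\infty,1,4,3,2,0$ of the projective line over $\F_5$. Then $a$ acts as $\lambda\mapsto1+3/\lambda$. By~\eqref{eq:orbit}, the $V_u$-orbits are $\{\infty,0\}$, $\{1,4\}$ and $\{2,3\}$, and their kernels are the three distinct subgroups $\langle z^b\rangle$ with $b\in B$. So $z$ acts as $(1\,4)(2\,3)$, which is $\lambda\mapsto-\lambda$. Thus $H/K\leq\PGL_2(5)\cong S_5$. The only subgroup of $S_5$ containing $A_4$ and an element of order $6$ is $S_5$ itself. Therefore $H/K=\PGL_2(5)$ and $M/K=\AGL_1(5)$.

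\emph{Case 2: $k\neq1$.} Now $Q_u\cong Q_v\cong S_3$, so $B=Q_u\times Q_v$ and
\[
H_u=(V_u\rtimes Q_v)\times Q_u\cong S_4\times S_3.
\]
Here $t=3$, since $Q_u$ is transitive on $\Ga(v)\setminus\{u\}$ and $27\nmid|H_u|$. By conjugation, $Q_v$ induces $S_3$ on the involutions of $V_u$ and centralizes $V_v$, and symmetrically for $Q_u$. So $R$ acts faithfully as $S_3\wr S_2$ on the six involutions of $V_u$ and $V_v$.

We normalize the choices made above. Replacing $y$ by $zy$ replaces $a$ by $ka$, and $(ka)^2=k\cdot aka^{-1}\cdot a^2$ has the opposite parity to $a^2$ on the involutions of $V_u$. So we may assume that $a^2$ is even on them. If it were trivial on them, then $a^2=1$, and $R$ would be dihedral by~\eqref{eq:gen}, which it is not. Hence $a$ permutes the six involutions cyclically, and $y$ is $z^{a^2}$ or $z^{a^{-2}}$. The point $\omega^y$ is fixed by $zk$ and $ya^{-1}$. Replacing $(\omega,a)$ by $(\omega^y,a^{-1})$ if necessary, we may assume that $y=z^{a^2}$.

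The involutions $z_i=z^{a^i}$ now satisfy the hypotheses of Lemma~\ref{lem:72}. Thus $H/K=A_{72}$ and $M/K=A_{71}$.

In both cases $K$ has $|H/K|/|H_u|\geq10$ orbits on $V(\Ga)$. As $H_u$ is primitive on $\Ga(u)$, Lemma~\ref{lem:quot} shows that $\Ga$ covers $\Ga_K$. In Case~1, $S_5$ acts on $V(\Ga_K)$ with stabilizer $A_4$. So the vertices are the pairs $(i,\pm)$ with $1\leq i\leq5$, and odd permutations change the sign. The stabilizer of $(i,+)$ has two orbits of length $4$, and connectedness forces the neighbors of $(i,+)$ to be the $(j,-)$ with $j\neq i$. Hence $\Ga_K\cong\K_{5,5}-5\K_2$.
\end{proof}

It remains to consider $t=1$.

\begin{lemma}\label{lem:low}
If $t=1$ in Theorem~\ref{Thm}, then case~{\rm(c)} holds.
\end{lemma}

\begin{proof}
Here $H_u^{\Ga(u)}$ is contained in $D_8$, and $H_u$ is a $2$-group. Orient the edges by an $M$-orbit on arcs.

Suppose that $M_u^{\Ga(u)}\trianglelefteq H_u^{\Ga(u)}$. Then for each vertex $w$, the group $H_w$ preserves the partition of $\Ga(w)$ into in-neighbors and out-neighbors. Since $H=H_wM$, an element of $H$ either respects the orientation on all four edges at $w$ or reverses it on all four. By connectedness it does the same at every vertex. So the stabilizer of the orientation has index $2$ in $H$. It equals $M$ by maximality, and $M\trianglelefteq H$.

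Otherwise $M_u^{\Ga(u)}\cong\mz_2$ is non-normal in $H_u^{\Ga(u)}\cong D_8$, and $|M_u|=2$ by Lemma~\ref{lem:hat}. As $M_u$ is not normal in $H_u$, we have $K_u=1$. Thus $K$ is semiregular, $|M/K|=2r$ and $|H/K|=r|H_u|$. The maximal subgroup $M/K$ is not normal in $H/K$, so $H/K$ is not a $2$-group. Hence $r$ is not a power of $2$, and Lemma~\ref{lem:quot} applies.

If $\Ga$ covers $\Ga_K$, then $H/K$ acts faithfully and arc-transitively on $\Ga_K$, with a $2$-group as vertex stabilizer. Its maximal subgroup $M/K$ is transitive on vertices and edges, but is too small to be transitive on the $4r$ arcs. This is~(c1).

If $\Ga_K\cong C_r$, then $H_u^{\Ga(u)}$ preserves the two classes into which the $K$-orbits cut $\Ga(u)$. The only fixed-point-free involution preserving each class is central in $H_u^{\Ga(u)}$, so $M_u$ interchanges the classes. Hence $M$ induces $D_{2r}$ on $\Ga_K$. Since $|M/K|=2r$, the kernel is $K$. This is~(c2).
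\end{proof}

\section{Examples}\label{sec:ex}

For case~(c1) we take the line graph of a cubic graph with an arc-regular group, a construction known from Maru\v si\v c and Xu~\cite{MX1997}.

\begin{example}\label{ex:c1}
Let $\Ga$ be the line graph of the Heawood graph $\Sigma$. The group $H=\Aut(\Sigma)=\PGL_2(7)$ is transitive on the $2$-arcs of $\Sigma$, and $\PSL_2(7)$ is the subgroup preserving each part. So $H$ is arc-transitive on $\Ga$ with $|H_u|=16$, and $t=1$.

Let $M=\AGL_1(7)$, a core-free maximal subgroup of order $42$. The stabilizer in $H$ of an arc of $\Sigma$ has order $8$ and lies in $\PSL_2(7)$, while $|M\cap\PSL_2(7)|=21$. Hence $M$ is regular on the $42$ arcs of $\Sigma$. An edge of $\Ga$ consists of two edges of $\Sigma$ at a vertex, and corresponds to the arc leaving that vertex along the third edge. So $M$ is transitive on the vertices and regular on the edges of $\Ga$, and $\Ga$ is $M$-HAT. As $K=1$, we are in case~(c1).
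\qed
\end{example}

Case~(a) comes from Lemma~\ref{lem:72}.

\begin{example}\label{ex:a}
Take $R$ and $a$ as in Lemma~\ref{lem:72}, with $k=(1\,3)$, and let $B\cong S_3\times S_3$ be the subgroup of $R$ preserving each parity class. Let $B$ act on a Klein four-group $V=\{1,z_0,z_2,z_4\}$ by permuting subscripts, and put $L=V\rtimes B\cong S_4\times S_3$. This group acts faithfully on the set $\Omega$ of the $72$ right cosets of $\langle z_0k\rangle$. Let $\omega$ be the trivial coset.

No conjugate of $z_0k$ lies in $B$, so $B$ has two regular orbits. They are $\omega^B$ and $\omega^{z_2B}$, because $\omega^{z_0}=\omega^k$ and $\omega^{z_4}=\omega^{z_2k}$. Identify $\Omega$ with $R$ by $\omega^b\leftrightarrow b$ and $\omega^{z_2b}\leftrightarrow a^{-1}b$ for $b\in B$. Right multiplication then extends the action of $B$ to a regular action of $R$, with $\omega^{z_2a}=\omega$. The stabilizer of $0$ in $R$ lies in $B$ and centralizes $z_0$, so the rule $z_{0^g}=z_0^g$, for $g\in R$, consistently defines $z_0,\dots,z_5$. By Lemma~\ref{lem:72}, $H:=\langle L,R\rangle=A_{72}$.

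Since $H=\langle L,a\rangle$ is simple, $L^a\neq L$. As $B$ is maximal in $L$, it follows that $L\cap L^a=B$. Let $\Ga$ have the right cosets of $L$ in $H$ as vertices, with $Lg$ adjacent to $Lh$ when $hg^{-1}\in LaL=La^{-1}L$. This graph is connected, tetravalent and $(H,2)$-arc-transitive, and $L$, $R$ and $B$ are the stabilizers of a vertex, an edge and an arc. Now $L$ and $R$ are transitive on $\Omega$ but $B$ is not. So the maximal subgroup $M=H_\omega\cong A_{71}$ is transitive on vertices and edges but not on arcs. By Lemma~\ref{lem:high} we are in case~(a).
\qed
\end{example}

For case~(b) we verify the example of~\cite{LXZ}.

\begin{example}\label{ex:b}
Let $\Ga=\K_{5,5}-5\K_2$, with $(i,+)$ adjacent to $(j,-)$ for $i\neq j$. Let $H=S_5$ act naturally on the first coordinate, with odd permutations changing the sign. Then $H_u\cong A_4$ and $t=2$. The maximal subgroup $M=\AGL_1(5)$ is vertex-transitive and has order $20$. It contains no transposition and no element of order $3$, so it meets the edge stabilizer $\langle(1\,2)(3\,4\,5)\rangle$ trivially. Hence $M$ is regular on the $20$ edges, and $\Ga$ is $M$-HAT.
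\qed
\end{example}

Our last graph serves both for~(c2) and for the alternative $M\trianglelefteq H$.

\begin{example}\label{ex:c2}
Let $e_1,e_2,e_3$ be the standard basis of $\F_3^3$. Define $\Ga$ on $\{1,2,3\}\times\F_3^3$ by joining $(i,\mathbf v)$ to $(j,\mathbf v\pm e_l)$ whenever $\{i,j,l\}=\{1,2,3\}$. This graph is tetravalent. It is connected, since two steps lead from $(i,\mathbf v)$ to $(i,\mathbf v+2e_l)$ for each $l\neq i$.

Let $W\cong S_4$ be the group of signed permutation matrices with an even number of minus signs, and let $S_3\leq W$ consist of the permutation matrices. The affine group $H=\F_3^3\rtimes W$ acts on $\Ga$, permuting first coordinates as it permutes the axes. Its maximal subgroup $M=\F_3^3\rtimes S_3$ has two orbits on arcs, consisting of the steps $+e_l$ and of their reverses $-e_l$. So $\Ga$ is $M$-HAT. The sign changes fuse these orbits, and $|H_u|=8$, so $t=1$. Here $K=\F_3^3$ and $\Ga_K\cong C_3$, which gives case~(c2).

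Finally, $(M,\langle M,-I\rangle)$ is a maximal $(\frac12,1)$-pair of $\Ga$ in which $M$ is normal of index $2$.
\qed
\end{example}

\section{Proof of the main theorem}\label{sec:sum}

Let $(M,H)$ be as in Theorem~\ref{Thm}. Lemma~\ref{lem:high} gives (a) or (b) when $t\geq2$, and Lemma~\ref{lem:low} gives (c) when $t=1$. Cases (a), (b) and (c1) are realized by Examples~\ref{ex:a}, \ref{ex:b} and~\ref{ex:c1}, respectively. Example~\ref{ex:c2} realizes (c2) and the alternative $M\trianglelefteq H$ in~(c).
\qed

\begin{thebibliography}{99}

\bibitem{Gardiner1973}
A. Gardiner, Arc transitivity in graphs, \emph{Quart. J. Math. Oxford Ser. (2)} 24 (1973), 399--407.

\bibitem{Goldschmidt1980}
D. M. Goldschmidt, Automorphisms of trivalent graphs, \emph{Ann. of Math. (2)} 111 (1980), 377--406.

\bibitem{LXZ}
Y.-D. Li, B. Xia and J.-X. Zhou, On automorphism groups of half-arc-transitive tetravalent graphs, arXiv:2512.21611.

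\bibitem{Manning1909}
W. A. Manning, On the order of primitive groups, \emph{Trans. Amer. Math. Soc.} 10 (1909), 247--258.

\bibitem{Marusic1998}
D. Maru\v si\v c, Half-transitive group actions on finite graphs of valency 4, \emph{J. Combin. Theory Ser. B} 73 (1998), 41--76.

\bibitem{MX1997}
D. Maru\v si\v c and M.-Y. Xu, A $\frac12$-transitive graph of valency 4 with a nonsolvable group of automorphisms, \emph{J. Graph Theory} 25 (1997), 133--138.

\bibitem{Potocnik2009}
P. Poto\v cnik, A list of 4-valent 2-arc-transitive graphs and finite faithful amalgams of index $(4,2)$, \emph{European J. Combin.} 30 (2009), 1323--1336.

\bibitem{RS2019}
A. Ramos Rivera and P. \v Sparl, New structural results on tetravalent half-arc-transitive graphs, \emph{J. Combin. Theory Ser. B} 135 (2019), 256--278.

\bibitem{Tutte1947}
W. T. Tutte, A family of cubical graphs, \emph{Proc. Cambridge Philos. Soc.} 43 (1947), 459--474.

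\bibitem{Tutte1966}
W. T. Tutte, \emph{Connectivity in Graphs}, University of Toronto Press, Toronto, 1966.

\bibitem{Wielandt1964}
H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York, 1964.

\end{thebibliography}

\end{document}
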